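\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}

\title[Fano compactifications of linear algebraic groups]
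{Fano Equivariant Compactifications\\ of Linear Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14L30, 14M25, 14M27, 17B30}
\keywords{equivariant compactification, Fano manifold, unipotent group, toric variety, Picard number}

\begin{document}
\begin{abstract}
We prove that every complex connected linear algebraic group has, up to isogeny, a smooth Fano equivariant compactification. In each dimension $n$, a single toric Fano manifold compactifies all connected solvable groups of dimension $n$, and it compactifies the unipotent ones bi-equivariantly. A unipotent group of nilpotency class $c$ has a smooth Fano compactification of Picard number at most $\log_2c+2$ to which all its translations and automorphisms extend. This logarithmic order is optimal, even if the Fano condition is dropped.
\end{abstract}
\maketitle

\section{Introduction}

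All varieties and groups are defined over $\C$. Let $G$ be a connected linear algebraic group. By an \emph{equivariant compactification} of $G$ we mean a smooth projective variety $X$ containing $G$ as a dense open subset, such that the action of $G$ by left translations extends to $X$. It is \emph{bi-equivariant} if the right translations extend too. We call it \emph{characteristic} if the action of $G\rtimes\Aut(G)$ extends. We use this last notion only for unipotent groups. It implies bi-equivariance.

Equivariant compactifications always exist, by equivariant resolution of singularities, but resolution gives no control on the anticanonical class or on the Picard number. Much of the literature therefore starts from a class of Fano manifolds and asks which groups they compactify. For the vector group $\Ga^n$, this line of work began with Hassett and Tschinkel (\cite{HT}), and the rational homogeneous compactifications were found by Arzhantsev (\cite{Ar}). For the Heisenberg group they were found by Ding, Fu and Luo (\cite{DFL}): they are the adjoint varieties, the quadric $Q^3$, and certain products of a projective space with cominuscule varieties. Flag varieties and smooth horospherical varieties of Picard number one also compactify the unipotent groups defined by their gradings (\cite{Cheong,Choi}).

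This paper deals with the underlying existence problem: which groups have a Fano equivariant compactification at all?

The first candidate is $\PP^n$. It compactifies a unipotent group $U$ exactly when $U$ has a simply transitive algebraic action on $\C^n$ by affine transformations. The existence of such actions is the algebraic form of a question of Milnor (\cite{Mi}). They exist in nilpotency class at most three (\cite{Sc}). However, Benoist found nilpotent Lie algebras of dimension $11$ with no faithful representation of dimension $12$ (\cite{Be}, see also \cite{BG}), so $\PP^{11}$ does not compactify the corresponding groups.

Our first theorem says that Milnor's question has a positive answer once $\PP^n$ is replaced by another Fano manifold. Let $X_0$ be a point and put $H_0=0$. Define $X_{2i+1}$ and $X_{2i+2}$ as the bundles of lines in
\[
 \cO(-2H_i)\oplus\cO
 \qquad\text{and}\qquad
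 \cO(-2H_i)\oplus\cO^{\oplus2}
\]
over $X_{2i}$, and let $H_{i+1}$ be the class of $\cO(1)$ on $X_{2i+2}$. Thus $X_1=\PP^1$, $X_2=\PP^2$, and $X_n$ is a smooth toric variety of dimension $n$.

\begin{theorem}\label{thm:universal}
For every $n\ge1$, the variety $X_n$ is Fano and has the following properties:

(i) it is a bi-equivariant compactification, with simple normal crossing boundary, of every unipotent group of dimension $n$;

(ii) it is an equivariant compactification of every connected solvable linear algebraic group of dimension $n$.
\end{theorem}

\begin{example}
Let $U$ be $\C^4$ with the product
\[
 x\cdot x'=\bigl(x_1+x_1',\ x_2+x_2',\ x_3+x_3'+x_1x_2',\
 x_4+x_4'+x_1x_3'+\tfrac12x_1^2x_2'\bigr).
\]
Take $(x_1,x_2)$ as affine coordinates on the base of $X_4\to\PP^2$ and $(x_3,x_4)$ as affine coordinates on the fibers. A left or right translation changes $(x_3,x_4)$ by a constant linear map plus a polynomial of degree at most two in $(x_1,x_2)$. Such polynomials are sections of $\cO_{\PP^2}(2)$, so the translation extends to $X_4$.
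\end{example}

The Picard number $\rho(X_n)$ equals $\lceil n/2\rceil$. If the variety may depend on the group, a much smaller Picard number suffices, and one can extend all automorphisms as well. Our second theorem determines the order of growth.

\begin{theorem}\label{thm:picard}
Let $c\ge1$ be an integer.

(i) Every unipotent group of nilpotency class at most $c$ has a characteristic compactification $X$ which is a toric Fano manifold, has simple normal crossing boundary, and satisfies $\rho(X)\le\log_2c+2$.

(ii) There is a unipotent group of nilpotency class at most $c$ all of whose characteristic compactifications $X$ satisfy $\rho(X)\ge\lfloor\log_4(3c+1)\rfloor$.
\end{theorem}

In (ii), $X$ is not assumed to be toric or Fano, and there is no condition on its boundary. Part (i) allows us to pass to groups which are not solvable.

\begin{theorem}\label{thm:general}
Let $G$ be a connected linear algebraic group with Levi subgroup $L$. Assume that the derived group of $L$ is a direct product of almost simple groups, as is the case when it is simply connected or adjoint. Then $G$ has a Fano equivariant compactification. In particular, every connected linear algebraic group has a finite central cover with a Fano equivariant compactification.
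\end{theorem}

Several ingredients are known. Triangular polynomial coordinates on nilpotent groups go back to Mal'cev, and Dekimpe, Igodt and Lee (\cite{DIL}) studied them as a substitute for affine structures. They readily give actions on weighted projective spaces, which are in general singular. Our point is that smoothness and the Fano condition can be obtained together. Fano towers of projective bundles appear in Debarre's examples of large degree (\cite[Chapter~5]{De}), and a general Fano criterion for them is due to Suyama (\cite{Su}). Toric varieties with an open unipotent orbit were described by Arzhantsev, Perepechko and Shakhmatov (\cite{APS}). The compactifications in Theorem~\ref{thm:universal}(i) are of the kind for which Shalika and Tschinkel proved Manin's conjecture (\cite{ST}).

Two questions are not settled here. We do not know whether the assumption in Theorem~\ref{thm:general} can be removed, even for arbitrary central quotients of $(\operatorname{SL}_2)^k$. Also, the proof of Theorem~\ref{thm:picard}(ii) uses right translations and a torus of automorphisms. It gives no lower bound when only the left translations are required to extend.

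Let us describe the proofs. A normal series of $U$ with abelian quotients presents $U$ as a tower of affine bundles. We complete it to a tower of projective bundles, each twisted along the preceding one. The group action extends if the twists are large enough, while the Fano condition bounds each twist by the dimension of the preceding fiber. The two requirements can be reconciled because the nonlinear terms of a translation have weight strictly smaller than the coordinate which they modify. For the lower bound, we measure polynomial curves in $U$ by an ample divisor. In a suitable group, we find a sequence of curves whose degrees drop by a factor of at least two at each step. Smoothness forces each of these degrees to be the coefficient of a boundary component. Finally, a reductive group is compactified by a toric bundle over the product of two flag varieties. This bundle is Fano when the simple coroots can be written as differences of ray generators of a smooth Fano fan.

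\medskip

Section~2 constructs the towers. Section~3 proves Theorems~\ref{thm:universal} and~\ref{thm:picard}(i). The lower bound is proved in Section~4, and Theorem~\ref{thm:general} in Section~5.

\section{Reduction to a degree estimate}

Let $V=V_1\oplus\cdots\oplus V_s$ be a vector space, with $m_i=\dim V_i\ge1$, and write its points as $y=(y_1,\ldots,y_s)$. Fix positive integers $d_1,\ldots,d_{s-1}$ and put
\[
 q_1=1,\qquad q_{i+1}=d_iq_i.
\]
We grade $\C[V]$ by giving \emph{degree} $q_i$ to the linear forms on $V_i$. An automorphism of the variety $V$ is called \emph{admissible} if it has the form
\begin{equation}\label{eq:triangular}
 y_i\longmapsto A_iy_i+P_i(y_1,\ldots,y_{i-1}),
 \qquad A_i\in\operatorname{GL}(V_i),
\end{equation}
where the components of $P_i$ are polynomials of degree at most $q_i$.

The next proposition is a special case of standard facts on toric varieties (\cite{Cox,Su}). We include the proof.

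\begin{proposition}\label{prop:tower}
Assume that $d_i\le m_i$ for all $i<s$. Then $V$ is the complement of a simple normal crossing divisor in a toric Fano manifold $X$ of Picard number $s$, such that every algebraic group action on $V$ by admissible automorphisms extends to $X$. If $m_i=d_i=2$ for $i<s$ and $m_s\le2$, then $X=X_n$ with $n=\dim V$.
\end{proposition}

\begin{proof}
Let $\Omega=\prod_i\bigl((\C\oplus V_i)\setminus\{0\}\bigr)$, with coordinates $(t_i,y_i)$. Put $d_0=d_s=0$ and $\lambda_0=1$, and let $\lambda\in\Gm^s$ act by
\[
 (t_i,y_i)\longmapsto
 \bigl(\lambda_i\lambda_{i-1}^{-d_{i-1}}t_i,\ \lambda_iy_i\bigr).
\]
Let $X$ be the quotient and $H_i$ the divisor class associated with the character $\lambda_i$. Denote by $X^{(i)}$ the quotient of the first $i$ factors of $\Omega$. Then $X^{(i)}\to X^{(i-1)}$ is the bundle of lines in $\cO(-d_{i-1}H_{i-1})\oplus(V_i\otimes\cO)$, and $H_i$ is its class $\cO(1)$. Hence $X$ is smooth, projective and toric of Picard number $s$, and the last assertion holds. Setting all $t_i=1$ identifies $V$ with the complement of the toric divisors $\{t_i=0\}$.

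By induction, $H_i$ is globally generated: use the components of $y_i$ and the products of $t_i$ with sections of $d_{i-1}H_{i-1}$. For a curve $C\subset X$, let $i$ be the least index such that the image of $C$ in $X^{(i)}$ is not a point. Then $H_i\cdot C>0$. So every positive integral combination of the $H_i$ is ample. Summing the toric divisors gives
\[
 -K_X=\sum_{i=1}^s(m_i+1-d_i)H_i,
\]
and $X$ is Fano.

We claim that a polynomial $f(y_1,\ldots,y_i)$ of degree at most $kq_i$ is obtained, by setting all $t_j=1$, from a polynomial $\widetilde f(t_1,y_1,\ldots,t_i,y_i)$ on which $\Gm^s$ acts by $\lambda_i^k$. We may take $f=\mu g$, where $\mu$ is a product of $r\le k$ components of $y_i$ and $g$ is a monomial in $y_1,\ldots,y_{i-1}$. If $i=1$, take $\widetilde f=\mu t_1^{k-r}$. Otherwise $g$ has degree at most $(k-r)d_{i-1}q_{i-1}$, and by induction we can take $\widetilde f=\mu t_i^{k-r}\widetilde g$.

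The claim, applied to $P_i$, shows that an admissible automorphism is induced by the map
\[
 (t_i,y_i)\longmapsto\bigl(t_i,\ A_iy_i+t_i\widetilde P_i\bigr),
\]
where $\Gm^s$ acts on $\widetilde P_i$ by $\lambda_{i-1}^{d_{i-1}}$. This map preserves $\Omega$, commutes with $\Gm^s$, and depends regularly on the $A_i$ and $P_i$. An action of a group $G$ by admissible automorphisms therefore extends to a morphism $G\times X\to X$. It is an action because $V$ is dense.
\end{proof}

\section{The case where $G$ is solvable}

Throughout this section $U$ is a unipotent group of dimension $n$ with Lie algebra $\fu$. The lower central series is denoted by $\fu^1=\fu$, $\fu^{j+1}=[\fu,\fu^j]$.

\subsection{Coordinates on a unipotent group}

A \emph{weighted basis} of $\fu$ is a basis $e_1,\ldots,e_n$ with integers $1\le w_1\le\cdots\le w_n$ such that
\[
 [e_a,e_b]\in\operatorname{span}\{e_l:w_l\ge w_a+w_b\}.
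\]
For example, a basis adapted to the lower central series is a weighted basis, where $w_a$ is the largest $j$ with $e_a\in\fu^j$.

Fix a weighted basis and divide $\{1,\ldots,n\}$ into consecutive intervals $I_1,\ldots,I_s$. Let $V_i$ be spanned by the $e_a$ with $a\in I_i$. Each $\fn_i=V_i\oplus\cdots\oplus V_s$ is an ideal. Put $\fn_{s+1}=0$ and assume that
\begin{equation}\label{eq:abelian}
 [\fn_i,\fn_i]\subset\fn_{i+1}\qquad(1\le i\le s).
\end{equation}
We identify $V=\bigoplus_iV_i$ with $U$ by the isomorphism of varieties
\[
 \Psi(y)=\exp(y_s)\cdots\exp(y_1).
\]
Write $y_i=\sum_{a\in I_i}x_ae_a$ and give the variable $x_a$ the \emph{weight} $w_a$. Thus $\C[V]$ carries two gradings, the weight and the degree of Section~2, which we shall compare.

An automorphism $\varphi$ of $\fu$ is \emph{compatible} if, for all $i$ and $a\in I_i$,
\[
 \varphi(e_a)\in
 \operatorname{span}\{e_b:b\in I_i,\ w_b=w_a\}
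 \oplus\operatorname{span}\{e_b:w_b>w_a\}.
\]
Such an automorphism preserves each $\fn_i$. Inner automorphisms are compatible, and so are automorphisms which are diagonal in the chosen basis.

\begin{proposition}\label{prop:weight}
Let $g\in U$ and let $\varphi$ be compatible. In the coordinates $\Psi$, the map $u\mapsto g\varphi(u)$ has the form \eqref{eq:triangular}, and for $b\in I_i$ the $e_b$-component of $P_i$ has weight at most $w_b-1$.
\end{proposition}

\begin{proof}
Write $g\varphi(\Psi(y))=\Psi(y')$. Put $N_i=\exp\fn_i$ and $\sigma=\exp(y_{i-1})\cdots\exp(y_1)$. Modulo $N_{i+1}$ we have
\[
 \Psi(y')\equiv\exp\bigl(\Ad(g)\varphi(y_i)\bigr)\cdot g\varphi(\sigma).
\]
Let $P_i(y_1,\ldots,y_{i-1})$ be the $i$-th coordinate of $g\varphi(\sigma)$. Let $A_i$ be the automorphism of $V_i\simeq\fn_i/\fn_{i+1}$ induced by $\Ad(g)\varphi$. Since $N_i/N_{i+1}$ is abelian, $y_i'=A_iy_i+P_i$.

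To estimate the weights, let $R=\C[V]$ and let $R_j$ be the space of polynomials of weight at most $j$. Consider the subspaces
\[
 \fl=\bigoplus_bR_{w_b}e_b,\qquad \fj=\bigoplus_bR_{w_b-1}e_b
\]
of the nilpotent Lie algebra $R\otimes\fu$. By the definition of a weighted basis, $\fl$ is a subalgebra and $\fj$ is an ideal of $\fl$. We have $y_i\in\fl$ and $\fu\subset\fj$. By compatibility, there are linear maps $\varphi_i:V_i\to V_i$ with $\varphi_i(y_i)\in\fl$ and $\varphi(y_i)-\varphi_i(y_i)\in\fj$. Consequently $\Psi(y')$ lies in $\exp\fl$, and its image in $\exp(\fl/\fj)$ is
\[
 \exp(\varphi_sy_s)\cdots\exp(\varphi_1y_1).
\]

Let $\fm=\fm_1\oplus\cdots\oplus\fm_s$ be any nilpotent Lie algebra in which the sums $\fm_i\oplus\cdots\oplus\fm_s$ are ideals. Every element of $\exp\fm$ is uniquely a product $\exp(z_s)\cdots\exp(z_1)$ with $z_i\in\fm_i$, as one sees by determining $z_1,z_2,\ldots$ in turn. This applies to $R\otimes\fu$, to $\fl$ and to $\fl/\fj$, with the decompositions induced by the $V_i$. The first two cases give $y_i'\in\fl$, and the third gives $y_i'-\varphi_i(y_i)\in\fj$. Setting $y_i=0$, we obtain $P_i\in\fj$.
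\end{proof}

\subsection{The universal variety}

We shall use intervals of length two. One pattern of weights has to be avoided, and a parity argument removes it.

\begin{lemma}\label{lem:basis}
Let a torus $T$ act on $\fu$ by automorphisms. Then $\fu$ has a weighted basis of $T$-eigenvectors such that
\begin{enumerate}
\item $w_{a+1}\le w_a+1$ for all $a$;
\item there is no odd $a$ with $(w_a,w_{a+1},w_{a+2})=(1,2,3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with a basis of eigenvectors adapted to the lower central series. It satisfies (1). Suppose that (2) fails at $a$. Then $\dim\fu/\fu^2=a$ and $\dim\fu^2/\fu^3=1$. The bracket defines an alternating form on the odd-dimensional space $\fu/\fu^2$. Its kernel is nonzero and $T$-stable, so we may choose the basis with $[e_a,\fu]\subset\fu^3$. The identity
\[
 [e_a,[x,v]]=[[e_a,x],v]+[x,[e_a,v]]
\]
gives $[e_a,\fu^j]\subset\fu^{j+2}$ by induction on $j$. We therefore still have a weighted basis after changing $w_a$ from $1$ to $2$. The new sequence of weights begins with $1,\ldots,1,2,2,3$, and it satisfies both conditions.
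\end{proof}

Choose a basis as in Lemma~\ref{lem:basis}, and put
\[
 I_i=\{2i-1,2i\}\cap\{1,\ldots,n\},\qquad d_i=2,\qquad q_i=2^{i-1}.
\]
Condition \eqref{eq:abelian} holds because a nilpotent Lie algebra of dimension at most two is abelian.

\begin{proposition}\label{prop:admissible}
With these choices, the map $u\mapsto g\varphi(u)$ is admissible for every $g\in U$ and every compatible $\varphi$.
\end{proposition}

\begin{proof}
Let $b\in I_i$ and let $\mu$ be a nonconstant monomial in the $e_b$-component of $P_i$. Let $x_a$ be its variable of largest index. Then $a\in I_j$ with $k:=i-j\ge1$. Write $\mu=x_a\mu'$, where $\mu'$ is a product of $r$ variables. By Proposition~\ref{prop:weight} and Lemma~\ref{lem:basis}(1),
\begin{equation}\label{eq:chain}
 r\le\operatorname{weight}(\mu')\le w_b-w_a-1\le b-a-1\le2k.
\end{equation}
If $r<2k$, then $\mu$ has at most $2k$ factors, each of degree at most $2^{j-1}$. As $2k\le2^k$, we get $\deg\mu\le2^{i-1}$.

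Suppose that $r=2k$, so that equality holds throughout \eqref{eq:chain}. Then $a=2j-1$ is odd, all variables of $\mu'$ have weight one, and the weights increase by one at each step from $a$ to $b\ge a+3$. Lemma~\ref{lem:basis}(2) gives $w_a\ge2$. So the variables of $\mu'$ have index less than $a$, and hence degree at most $2^{j-2}$. It follows that
\[
 \deg\mu\le2^{j-1}+2k\cdot2^{j-2}=(k+1)2^{j-1}\le2^{i-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
The variety $X_n$ is Fano by Proposition~\ref{prop:tower}. A two-sided translation of $U$ is an inner automorphism followed by a left translation. Thus (i) follows from Propositions~\ref{prop:admissible} and~\ref{prop:tower}.

For (ii), write $G=U\rtimes T$, where now $\dim U=n'\le n$ and $T$ is a torus. Choose coordinates $x_1,\ldots,x_{n'}$ on $U$ as above, using a basis of $T$-eigenvectors. Let $x_{n'+1},\ldots,x_n$ be a basis of the character group of $T$. These functions identify $G$ with an open subset of $\C^n$. Left translation by $(g,t)$ acts on the first $n'$ coordinates by $u\mapsto g\,tut^{-1}$, and it multiplies each remaining coordinate by a constant. The same formulas define an action of $G$ on $\C^n$. With the $n$ coordinates grouped in consecutive pairs, this action is admissible by Proposition~\ref{prop:admissible}. It therefore extends to $X_n$.
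\end{proof}

Part (ii) has no bi-equivariant analogue, even if the Fano manifold may depend on the group. Let $G=\Ga\rtimes\Gm$, with coordinates $(u,t)$, where $t$ acts on $\Ga$ by $t^k$. A bi-equivariant compactification of $G$ is toric for the torus $\{ut\ne0\}$, and it carries the vector fields $\partial_u$ and $t^k\partial_u$. Their characters differ by $k$ times a primitive character. Since there are only finitely many toric del Pezzo surfaces, such a compactification cannot be Fano for large $k$.

\subsection{Characteristic compactifications}

To extend all automorphisms, we take the ideals $\fn_i$ from the lower central series.

\begin{proof}[Proof of Theorem~\ref{thm:picard}(i)]
We may assume that $U$ has class exactly $c$. Choose a basis adapted to the lower central series. Put
\[
 b_1=1,\qquad b_2=2,\qquad b_i=2^{i-2}+2\quad(i\ge3),
\]
and let $d_i=2$ for $i\le3$ and $d_i=4$ for $i\ge4$. For all $i\ge1$,
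\begin{equation}\label{eq:numbers}
 b_{i+1}\le2b_i,\qquad b_{i+2}-2=2^i\le d_ib_i.
\end{equation}
Let $s$ be the largest index with $b_s\le c$. Then $s\le\log_2c+2$. For $i\le s$, set $I_i=\{a:b_i\le w_a<b_{i+1}\}$. We have $\fn_i=\fu^{b_i}$, so \eqref{eq:abelian} follows from \eqref{eq:numbers}. Every automorphism of $\fu$ preserves the lower central series and is therefore compatible.

We check that $d_i\le m_i$ for $i<s$. For $i=1$, the algebra $\fu$ is then nonabelian, so $m_1\ge2$. For $i\ge2$, each of the weights $1,\ldots,c$ occurs, so $m_i\ge b_{i+1}-b_i\ge d_i$.

By Proposition~\ref{prop:tower}, it remains to show that $U\rtimes\Aut(U)$ acts by admissible automorphisms. The ratio $q_i/b_i$ is nondecreasing, because $d_i\ge2\ge b_{i+1}/b_i$. Hence a monomial in $y_1,\ldots,y_i$ has degree at most $q_i/b_i$ times its weight. By Proposition~\ref{prop:weight}, the components of $P_{i+1}$ have weight at most $b_{i+2}-2$. By \eqref{eq:numbers}, their degree is at most $d_iq_i=q_{i+1}$.
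\end{proof}

\section{A lower bound for the Picard number}

We now prove Theorem~\ref{thm:picard}(ii). The use of formal curves to study boundary divisors goes back to Luna and Vust (\cite{LV}).

\subsection{Degrees of polynomial curves}

Let $X$ be a characteristic compactification of a unipotent group $U$. Since $U$ is an affine space, $X\setminus U$ is a divisor whose components $D_1,\ldots,D_\rho$ form a basis of $\operatorname{Pic}X$. Fix a very ample divisor $H=\sum_ih_iD_i$, and regard $E=H^0(X,H)$ as a subspace of $\C[U]$.

Put $K=\C((t^{-1}))$ and $O=\C[[t^{-1}]]$. A point $\gamma\in U(K)$ extends to an $O$-point of $X$. Let $o_i(\gamma)\ge0$ be its order of contact with $D_i$. This is an integer because $D_i$ is Cartier. As $H$ is globally generated,
\begin{equation}\label{eq:length}
 \ell(\gamma):=\sum_ih_io_i(\gamma)=\max_{f\in E}\deg_tf(\gamma).
\end{equation}
Elements of $U(\C[t])$ will be called \emph{polynomial curves}.

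\begin{lemma}\label{lem:length}
The function $\ell$ has the following properties.
\begin{enumerate}
\item $\ell(g\varphi(\gamma)g')=\ell(\gamma)$ for $g,g'\in U(O)$ and $\varphi\in\Aut^0(U)$.
\item If $\gamma$ is a nonconstant polynomial curve, then $\ell(\gamma)>0$, and $\ell(\gamma\circ p)=\deg(p)\,\ell(\gamma)$ for every nonconstant $p\in\C[t]$.
\item In an algebraic family of polynomial curves, the condition $\ell\le N$ is closed.
\item $U(K)=U(O)\cdot U(\C[t])$, and $h_i>0$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The connected groups $U\times U$ and $\Aut^0(U)$ preserve each $D_i$, so they act linearly on $E$. Their $O$-points act through $\operatorname{GL}(E\otimes O)$, which proves (1). Assertions (2) and (3) follow from the second expression in \eqref{eq:length}. The decomposition in (4) follows from $K=O+\C[t]$ by induction along a central series.

Let $\alpha\in U(K)$ be a formal curve meeting $D_i$ transversally at a general point. Write $\alpha=g\gamma$ with $g\in U(O)$ and $\gamma$ polynomial. Since $\alpha\notin U(O)$, the curve $\gamma$ is nonconstant. Thus $h_i=\ell(\alpha)=\ell(\gamma)>0$.
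\end{proof}

\subsection{A group of triangular transformations}

Fix $s\ge1$. Take variables $z_1,\ldots,z_s$ with $\deg z_j=4^{j-1}$, and put $\partial_j=\partial/\partial z_j$. Define
\[
 \fa_k=\{f\partial_k:f\in\C[z_1,\ldots,z_{k-1}],\ \deg f\le4^{k-1}\},
 \qquad \fq_k=\fa_1\oplus\cdots\oplus\fa_k.
\]
Each $\fa_k$ is abelian. For $f\partial_j\in\fa_j$ and $g\partial_k\in\fa_k$ with $j<k$, the bracket $f\partial_j(g)\partial_k$ lies in $\fa_k$. So the $\fq_k$ are finite-dimensional Lie algebras.

\begin{lemma}\label{lem:group}
The algebra $\fq_s$ is nilpotent of class at most $(4^s-1)/3$. For each $k$, the center of $\fq_k$ is $\C\partial_k$, and $\fq_s$ has a grading by nonnegative integers whose part of grade zero is $\fq_k$.
\end{lemma}

\begin{proof}
Any assignment of integers $\nu(z_j)$, extended additively to monomials, grades $\fq_s$: the field $\mu\partial_l$ has grade $\nu(z_l)-\nu(\mu)$. Take first $\nu(z_j)=\nu_j:=(4^j-1)/3$. Since $\nu_j/4^{j-1}$ is increasing, a monomial field $\mu\partial_l\in\fa_l$ satisfies
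\[
 \nu(\mu)\le4\nu_{l-1}=\nu_l-1.
\]
All grades therefore lie between $1$ and $\nu_s$, which proves the first assertion. Now change $\nu(z_j)$ to $0$ for $j\le k$. Then $\fq_k$ has grade zero, and the grades in $\fa_l$ remain positive for $l>k$.

An element of $\fq_k$ commuting with $\partial_1,\ldots,\partial_k$ has constant coefficients. If it also commutes with $z_j\partial_k$ for all $j<k$, it is a multiple of $\partial_k$. Conversely, $\partial_k$ is central in $\fq_k$.
\end{proof}

Let $Q_1\subset\cdots\subset Q_s=U$ be the corresponding unipotent groups, and let $X$ be a characteristic compactification of $U$. Put
\[
 \beta_k(t)=\exp(t\partial_k),\qquad \delta_k=\ell(\beta_k)>0.
\]

\begin{lemma}\label{lem:minimal}
Every nonconstant polynomial curve $\gamma$ in $Q_k$ satisfies $\ell(\gamma)\ge\delta_k$.
\end{lemma}

\begin{proof}
After a translation, $\gamma(0)$ is the identity. Choose $N$ such that $\log\gamma$ belongs to $M=t\fq_k\oplus\cdots\oplus t^N\fq_k$. By Lemma~\ref{lem:length}, the set
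\[
 S=\{\xi\in M:\ell(\exp\xi)\le\ell(\gamma)\}
\]
is closed, and it is stable under the adjoint action of $Q_k$ and under the action of $\Gm$ which rescales $t$. These two actions commute, and $\Gm$ has positive weights on $M$. So $(S\setminus\{0\})/\Gm$ is nonempty and projective, and $Q_k$ has a fixed point on it by Borel's theorem.

The corresponding $\Gm$-orbit is isomorphic to $\C^*$ and stable under $Q_k$. Every morphism from the affine space $Q_k$ to $\C^*$ is constant, so $Q_k$ fixes this orbit pointwise. By Lemma~\ref{lem:group}, $S$ thus contains an element $p(t)\partial_k$ with $p$ nonconstant. Hence $\ell(\gamma)\ge\deg(p)\,\delta_k\ge\delta_k$.
\end{proof}

\begin{proposition}\label{prop:drop}
For $k<s$, one has $\delta_k\ge2\delta_{k+1}$.
\end{proposition}

\begin{proof}
Write $z=z_k$ and $\partial=\partial_{k+1}$. The fields $f(z)\partial$, with $f$ a polynomial of ordinary degree at most four, lie in the abelian algebra $\fa_{k+1}$. The operator $\Ad(\beta_k(t))$ sends $f(z)\partial$ to $f(z+t)\partial$. Take $F(z)=t^{-1}z^4-2z^3\in O[z]$. Then
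\[
 F(z+t)=(t^{-1}z^4+2z^3)-(2t^2z+t^3).
\]
For $\tau\in\C$, multiply $\beta_k$ on the right by $\exp(-\tau F\partial)$ and on the left by $\exp(\tau(t^{-1}z^4+2z^3)\partial)$. Both factors lie in $U(O)$, so
\[
 \ell\bigl(\exp(\tau(2t^2z+t^3)\partial)\,\beta_k(t)\bigr)=\delta_k.
\]
Replace $t$ by $\varepsilon t$ and take $\tau=1/(2\varepsilon^2)$. We find that the curve
\[
 \exp\bigl((t^2z+\tfrac12\varepsilon t^3)\partial\bigr)\exp(\varepsilon t\partial_k)
\]
has $\ell=\delta_k$ for all $\varepsilon\ne0$. At $\varepsilon=0$, Lemmas~\ref{lem:length} and~\ref{lem:minimal} give
\[
 \delta_k\ge\ell(\exp(t^2z\partial))=2\,\ell(\exp(tz\partial))\ge2\delta_{k+1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:coefficient}
Each $\delta_k$ is one of the coefficients $h_1,\ldots,h_\rho$.
\end{proposition}

\begin{proof}
Use the grading of Lemma~\ref{lem:group}, and let $\theta_\varepsilon$ be the endomorphism of $U$ which acts by $\varepsilon^j$ in grade $j$. It belongs to $\Aut^0(U)$ for $\varepsilon\ne0$, and $\theta_0$ is a retraction of $U$ onto $Q_k$.

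Choose $f\in\C[Q_k]$ with $f(\beta_k(t))=t$, and regard $\widetilde f=f\circ\theta_0$ as a rational function on $X$. It is not regular at the point $\beta_k(\infty)$. Since $X$ is normal, this point lies on a polar divisor of $\widetilde f$, which must be some $D_i$. Thus $o_i(\beta_k)\ge1$. All $h_j$ are positive, so $\delta_k\ge h_i$.

Conversely, let $\alpha\in U(K)$ meet this $D_i$ transversally at a general point. Then $\ell(\alpha)=h_i$ and $\widetilde f(\alpha)\notin O$. Write $\alpha=g\gamma$ with $g\in U(O)$ and $\gamma$ polynomial. The curve $\theta_0(\gamma)$ is nonconstant, since otherwise $\theta_0(\alpha)$ would lie in $Q_k(O)$. For $\varepsilon\ne0$ we have $\ell(\theta_\varepsilon(\gamma))=\ell(\gamma)=h_i$. Lemmas~\ref{lem:length}(3) and~\ref{lem:minimal} now give $h_i\ge\ell(\theta_0(\gamma))\ge\delta_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:picard}(ii)]
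Take $s=\lfloor\log_4(3c+1)\rfloor$. By Lemma~\ref{lem:group}, the group $U=Q_s$ has class at most $c$. The numbers $\delta_1,\ldots,\delta_s$ are distinct by Proposition~\ref{prop:drop}, and they occur among $h_1,\ldots,h_\rho$ by Proposition~\ref{prop:coefficient}. Hence $\rho(X)\ge s$.
\end{proof}

\section{The general case}

It remains to compactify reductive groups. For a toric Fano manifold $Z$ with torus $T$, let $\Sigma(Z)$ be the subset of the cocharacter lattice consisting of $0$ and the primitive generators of the rays. Fano toric bundles over flag varieties were characterized by Podest\`a and Spiro (\cite{PS}). We need the following special case.

\begin{lemma}\label{lem:bundle}
Let $M$ be a connected reductive group with Borel subgroup $B$, and let $B$ act on $Z$ through a homomorphism $\pi:B\to T$. If $\pi\circ\alpha^\vee\in\Sigma(Z)$ for every simple coroot $\alpha^\vee$, then $Y=M\times^BZ$ is Fano.
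\end{lemma}

\begin{proof}
For a $T$-fixed point $z\in Z$, let $u_z$ be the character of $T$ on $\det T_zZ$. It takes the value $1$ on the generators of the cone of $z$. Since $Z$ is Fano, $\langle u_z,v\rangle\le1$ for all $v\in\Sigma(Z)$. The characters of $T$ in $W=H^0(Z,-K_Z)$ lie in the convex hull of the $u_z$, so they satisfy the same inequalities.

The divisor $-K_Z$ is very ample. Thus $Y$ embeds into the bundle of one-dimensional quotients of
\[
 \mathcal W=\cO(-K_{M/B})\otimes(M\times^BW),
\]
and $\cO(1)$ restricts to $-K_Y$. The bundle $\mathcal W$ is a direct sum of line bundles. The summand given by a character $u$ of $W$ has degree $2-\langle u,\pi\circ\alpha^\vee\rangle\ge1$ on the Schubert line of $\alpha$. So $\mathcal W$ is ample, and hence so is $-K_Y$.
\end{proof}

\begin{proposition}\label{prop:reductive}
Let $L$ be a connected reductive group with maximal torus $T$. Suppose that there is a toric Fano manifold $Z$ with torus $T$ such that every simple coroot is a difference of two elements of $\Sigma(Z)$. Then $L$ has a Fano equivariant compactification.
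\end{proposition}

\begin{proof}
Write $\alpha^\vee=v_\alpha-v'_\alpha$ with $v_\alpha,v'_\alpha\in\Sigma(Z)$. Decompose the cocharacter lattice of $T$ as $\Lambda=\Lambda'\oplus\Lambda''$, where $\Lambda'$ is that of the derived group. Let $Q^\vee\subset\Lambda'$ be the coroot lattice. The sublattice $\widetilde\Lambda=Q^\vee\oplus\Lambda''$ defines a central isogeny $\widetilde L\to L$. Let $\widetilde T$ be the preimage of $T$, and let $B^+$, $B^-$ be the positive and negative Borel subgroups of $\widetilde L$ containing it.

Define $p,p':\widetilde\Lambda\to\Lambda$ by
\[
 p(\alpha^\vee)=v_\alpha,\qquad p'(\alpha^\vee)=-v'_\alpha,\qquad
 p|_{\Lambda''}=\operatorname{id},\qquad p'|_{\Lambda''}=0.
\]
The pair $(p,p')$ gives a homomorphism $\pi:B^+\times B^-\to T$. The simple coroots for $B^+\times B^-$ are $(\alpha^\vee,0)$ and $(0,-\alpha^\vee)$, and $\pi$ sends them to $v_\alpha$ and $v'_\alpha$. By Lemma~\ref{lem:bundle},
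\[
 Y=(\widetilde L\times\widetilde L)\times^{B^+\times B^-}Z
\]
is a Fano manifold. Its dimension is $2\dim\widetilde L/B^++\dim T=\dim L$.

Let $\widetilde L$ act diagonally, and let $y\in Y$ be represented by the identity elements of $\widetilde L\times\widetilde L$ and of $T\subset Z$. The stabilizer of $y$ consists of the elements $t\in B^+\cap B^-=\widetilde T$ with $\pi(t,t)=1$. Since $p+p'$ is the inclusion $\widetilde\Lambda\subset\Lambda$, this stabilizer is the kernel of $\widetilde L\to L$. The orbit of $y$ is therefore open and isomorphic to $L$. The kernel is central, so it acts trivially on this orbit and hence on $Y$.
\end{proof}

\begin{lemma}\label{lem:lattice}
The hypothesis of Proposition~\ref{prop:reductive} holds for every almost simple group with cyclic fundamental group.
\end{lemma}

\begin{proof}
Let $r$ be the rank and $d$ the order of $\Lambda/Q^\vee$. If $d=1$, the simple coroots form a basis of $\Lambda$, and we take $Z=(\PP^1)^r$.

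Let $d\ge2$. We claim that $\Lambda/Q^\vee$ has a generator
\[
 \lambda=\frac1d\sum_\alpha c_\alpha\alpha^\vee,\qquad 0\le c_\alpha<d,
\]
in which each of $1,\ldots,d-1$ occurs as a coefficient $c_\alpha$. This is clear for $d=2$. Otherwise the type is $A_r$, or $D_r$ with $r$ odd and $d=4$, or $E_6$ with $d=3$. By the tables in \cite{Bou}, one can take the coefficients to be, modulo $d$,
\[
 (1,2,\ldots,r),\qquad (2,4,\ldots,2r-4,\ r-2,\ r),\qquad (1,0,2,0,1,2),
\]
respectively. The claim follows.

List the simple coroots with nonzero coefficient as $\alpha_1^\vee,\ldots,\alpha_k^\vee$, ordered so that $c_1\le\cdots\le c_k$. Put $c_0=0$ and $c_{k+1}=d$. By the claim, the differences $\epsilon_j=c_{j+1}-c_j$ for $0\le j\le k$ are $0$ or $1$. Exactly $d$ of them equal $1$, including $\epsilon_k$. Define $v_0,\ldots,v_k\in\Lambda$ by
\[
 v_k=-\lambda,\qquad v_{j-1}-v_j=\alpha_j^\vee.
\]
Summation by parts gives
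\begin{equation}\label{eq:relation}
 \sum_{j=0}^k\epsilon_jv_j=\sum_{j=1}^kc_j\alpha_j^\vee+dv_k=0.
\end{equation}
The $v_j$ and the remaining $r-k$ simple coroots are $r+1$ vectors which generate $\Lambda$. By \eqref{eq:relation}, omitting $v_k$ leaves a basis. The $d$ vectors $v_j$ with $\epsilon_j=1$ are thus the ray generators of a fan of $\PP^{d-1}$, and the other $r+1-d$ vectors form a basis of a complementary sublattice. So all $r+1$ vectors are ray generators of
\[
 Z=\PP^{d-1}\times(\PP^1)^{r+1-d},
\]
and each simple coroot is a difference of two elements of $\Sigma(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We first compactify $L$. An almost simple group with noncyclic fundamental group is adjoint of type $D_r$ with $r$ even. An adjoint factor of the derived group is a direct factor of $L$, because it has trivial center and $L$ acts on it by inner automorphisms. Its wonderful compactification is a Fano manifold (see \cite[Section~6.1]{BK}). After splitting off these factors, we may assume that Lemma~\ref{lem:lattice} applies to every almost simple factor. By hypothesis, $\Lambda'$ is the direct sum of their cocharacter lattices. Take the product of the corresponding varieties $Z$ with a product of projective lines for $\Lambda''$. Proposition~\ref{prop:reductive} then gives a Fano equivariant compactification $Y$ of $L$.

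Now write $G=U\rtimes L$, where $U$ is the unipotent radical. By Theorem~\ref{thm:picard}(i), $U$ has a Fano characteristic compactification $X$. The group $G$ acts on $X$ through $U\rtimes\Aut(U)$ and on $Y$ through $L$. On the open subset $U\times L$ of the Fano manifold $X\times Y$, the diagonal action is
\[
 (u,l)\cdot(u',l')=(u\,lu'l^{-1},\ ll'),
\]
which is left translation in $G$. This proves the first assertion.

For an arbitrary connected $G=U\rtimes L$, let $L^+$ be the product of the connected center of $L$ and the simply connected cover of its derived group. Then $U\rtimes L^+$ is a finite central cover of $G$ to which the first assertion applies.
\end{proof}

\end{document}
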